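\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Einf}{\mathsf{E}_\infty}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.8\textwidth}{\centering #1}}\end{center}}

\title{The \'etale part of a linear coalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
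\maketitle

\begin{abstract}
A cocommutative coalgebra over an algebraically closed field retracts naturally onto the span of its grouplike elements. We prove a homotopy coherent form of this theorem in characteristic $p$. Every $\Einf$-coalgebra with finite-dimensional homology retracts naturally onto the chains of a $p$-profinite space, which has the same space of points. No connectivity, conilpotence or solvability is assumed. We deduce a Nullstellensatz and a Sullivan conjecture for such coalgebras, and we remove the solvability hypothesis from the theorems of Mandell and Bachmann--Burklund for them. The proof is a descent along the Tate-valued Frobenius.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the structure of $\Einf$-coalgebras over an algebraically closed field $k$ of characteristic $p$. We determine which homotopy type such a coalgebra contains, when its homology is finite-dimensional.

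\subsection{Mathematical context}

\subsubsection{Strict coalgebras split}

An ordinary cocommutative $k$-coalgebra is a direct sum of irreducible ones, each containing exactly one grouplike element~\cite{Sweedler}. It therefore retracts naturally onto the span of its grouplike elements, its \emph{\'etale part}. Goerss applied this splitting level by level to embed $p$-local homotopy theory into simplicial coalgebras~\cite{Goerss}.

Le Grignou and Lejay developed the homotopy theory of coalgebras over an operad, with counits and without conilpotence~\cite{LL}. It was extended to positive characteristic in~\cite{LR}. Petersen, Roca i Lucio and Yalin then proved their conjecture that cofibrant operads present the expected $\infty$-categories~\cite{PRY}. In this theory the set of grouplike elements of $C$ becomes a space, the \emph{space of points}
\[
	\Pt(C)=\Map(k,C),
\]
which is the Maurer--Cartan space of the complete Cobar construction of $C$. The classical structure theorem does not carry over formally. Its proof uses subcoalgebras and coradicals, which have no homotopy invariant meaning. It is not even clear that a non-zero coalgebra has a point.

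\subsubsection{Solvable coalgebras are spaces}

The homology of an $\Einf$-coalgebra carries a semilinear operator, the Frobenius, which is transpose to the Steenrod operation $P^0$. The coalgebra is \emph{solvable} if its homology is spanned by the fixed vectors of this operator. The chains $k[Y]$ of a space are solvable.

Conversely, Bachmann and Burklund proved that a simply connected solvable coalgebra $C$ is the coalgebra of chains of $\Pt(C)$~\cite{BB}. The case of finite type is due to Mandell~\cite{Mandell}, and Lurie identified solvable algebras with $p$-profinite spaces~\cite{Lurie}. These theorems describe the \'etale objects of the theory. They say nothing about the other coalgebras.

\subsubsection{The Frobenius is not an endomorphism}

For a cosimplicial commutative algebra, as in To\"en's theory of affine stacks~\cite{Toen}, the $p$-th power map is an endomorphism. One can isolate the \'etale part by iterating it. Finite $\Einf$-rings over the $p$-complete sphere also have a Frobenius endomorphism, thanks to the Segal conjecture~\cite{NS,Yuan}; see~\cite{Nikolaus} for coalgebras.

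An $\Einf$-algebra $A$ over $k$ only has the Tate-valued Frobenius $A\to A^{tC_p}$ of Nikolaus and Scholze, of which $P^0$ is one coefficient. In general $P^0$ is not multiplicative and does not commute with the other operations. General $\Einf$-algebras in characteristic $p$ can in fact be far from geometric: for odd $p$, Riedel has constructed non-zero ones that map to no field at all~\cite{Riedel}. For positive results in characteristic zero, see Mathew~\cite{Mathew}.

\subsection{Mathematical content}

We show that the structure theorem holds nevertheless. Call a coalgebra \emph{finite} if its total homology is finite-dimensional. Its homology may lie in both positive and negative degrees.

\begin{introtheorem}[\ref{thm:coalgebras}]
Every finite $\Einf$-coalgebra $C$ over $k$ has a natural retract
\[
	C^{\et}\longrightarrow C\longrightarrow C^{\et}
\]
with the following properties:
\begin{itemize}
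	\item $C^{\et}$ is the coalgebra of chains of a $p$-profinite space;
	\item $H_*(C^{\et})$ is the span of the Frobenius-fixed vectors of $H_*(C)$;
	\item $\Pt(C^{\et})\to\Pt(C)$ is an equivalence.
\end{itemize}
\end{introtheorem}

We prove it in a dual and more general form, for algebras with bounded cohomology on which $P^0$ is locally finite (Theorem~\ref{thm:splitting}). The map $C\to C^{\et}$ comes formally from the work of Mandell and Lurie. The new statements are that it has a section and that it is an equivalence on points.

\begin{introtheorem}[\ref{thm:consequences}]
Let $C$ be a finite $\Einf$-coalgebra over $k$, and let $W_*\subset H_*(C)$ be the $\Fp$-vector space of Frobenius-fixed vectors.
\begin{itemize}
	\item If $C\neq0$, then $C$ has a point.
	\item If $W_0=\Fp$ and $W_1=0$, then $H_*(\Pt(C);\Fp)\cong W_*$.
	\item The map $\Pt(C)\to\Map(k[BC_p],C)$ is an equivalence.
\end{itemize}
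\end{introtheorem}

The proof runs as follows. In \S\ref{sec:frobenius} we apply the Tate-valued Frobenius in $n$ independent directions and obtain an $n$-cube of algebras. For the cochains of a space this cube is exact, because the constant term at infinity splits it in each direction. In \S\ref{sec:etale} we show that the cohomology of a bounded algebra, with $P^0$ locally finite, is the sum of its \'etale part and of an ideal killed by iterated Frobenius maps. In \S\ref{sec:splitting} we combine the two facts to show that every obstruction group vanishes.

The cube is part of Yuan's higher Frobenius~\cite{Yuan}. Reading the Adem relations as the symmetry of a function of two variables goes back to Bullett--Macdonald~\cite{BM} and Steiner~\cite{Steiner}. The opposition between a nilpotent source and a reduced target is the one behind Miller's theorem~\cite{Miller}.

We do not treat arbitrary infinite-dimensional coalgebras. For filtered colimits of finite ones we obtain the retract (Corollary~\ref{cor:ind}), but not the statement about points.

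\subsection{Non-standard notations and terminology}

\begin{itemize}
	\item `Algebra' and `coalgebra' mean unital $\Einf$-algebra and counital $\Einf$-coalgebra in the derived $\infty$-category of $k$, unless another base is named. Mapping spaces are those of these $\infty$-categories.
	\item Algebras are graded cohomologically: $H^nA=\pi_{-n}A$. `Bounded below' means $H^n=0$ for $n\ll0$.
	\item We write $B^Y$ for the cochains of a space $Y$ with values in $B$, and $[m]=\{1,\dots,m\}$.
\end{itemize}

\subsection{Standard hypotheses}

\standing{Throughout, $p$ is any prime and $k$ is an algebraically closed field of characteristic $p$.}

A Frobenius-semilinear operator $P$ on a $k$-vector space $V$ is \emph{locally finite} if $V$ is a union of finite-dimensional stable subspaces. In that case Fitting's lemma and Lang's theorem give
\begin{equation}\label{eq:fitting}
	V=(k\otimes_{\Fp}V^{P=1})\oplus V_{\mathrm{nil}},
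\end{equation}
with $P$ locally nilpotent on $V_{\mathrm{nil}}$. In particular $1-P$ is surjective.

\section{The Frobenius cube}\label{sec:frobenius}

\standing{In this section, $B$ is an $\Einf$-algebra over $\Fp$.}

\subsection{Definitions and notations}

The ring $H^*(BC_p;\Fp)$ is generated by a class $e$ of degree $1$ and a class $x$ of degree $2$. We have $e^2=0$ if $p$ is odd, and $e^2=x$ if $p=2$. After inverting $x$, there is one monomial in each degree $d\in\mathbf Z$:
\[
	\mu_{2m}=x^m,\qquad \mu_{2m+1}=ex^m .
\]
The elements of $H^*(B^{tC_p})$ are the series $\sum_{d\geq d_0}a_d\mu_d$ with $a_d\in H^*B$.

The Tate-valued Frobenius is a natural map of $\Einf$-rings $\varphi\colon B\to B^{tC_p}$ \cite[\S IV.1]{NS}. It is not a map of $\Fp$-algebras for the obvious structure on the target. We write
\[
	\varphi(a)=\sum_d F_d(a)\,\mu_d,\qquad F_d\colon H^nB\to H^{n-d}B .
\]
The $F_d$ are natural additive operations, and $F_0=P^0$. We use the following standard facts \cite[\S IV.1]{NS}, \cite[\S2.2]{Lurie}.
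\begin{itemize}
	\item $P^0$ vanishes on $H^nB$ for $n<0$, and $\varphi(\lambda)=\lambda^p$ for $\lambda\in k$.
	\item If $B=\Fp^Y$, then $\varphi$ is the total Steenrod operation. Thus $F_0$ is the identity, $F_d=0$ for $d>0$, and each $F_d$ with $d<0$ is zero or a Steenrod operation up to sign.
\end{itemize}

For a finite set $J$, let $x_j,e_j$ $(j\in J)$ be the generators of $H^*(BC_p^J;\Fp)$. Let $L$ be the product of all non-zero $\Fp$-linear forms in the $x_j$. Put
\[
	D_J=H^*(BC_p^J;\Fp)[L^{-1}],\qquad B_J=B^{BC_p^J}[L^{-1}].
\]
The $\Einf$-ring $B_J$ is the proper Tate construction of $B$ for the trivial action of $C_p^J$. Its cohomology is $\Phi_J(H^*B)$, where
\[
	\Phi_J(M)=\Hom\bigl(H_*(BC_p^J;\Fp),M\bigr)[L^{-1}] .
\]
This is an exact functor on graded $\Fp$-vector spaces. If $M$ is bounded below, then $\Phi_J(M)=M\otimes D_J$.

\begin{theorem}[Yuan \cite{Yuan}]\label{thm:yuan}
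The assignment $J\mapsto B_J$ extends, naturally in $B$, to a functor from finite sets and injections to $\Einf$-rings, with $B_\emptyset=B$. For $i\notin J$, the composite of the resulting map with the canonical one,
\[
	B_J\xrightarrow{\ \varphi_i\ }B_{J\cup\{i\}}\longrightarrow (B_J)^{tC_p},
\]
is the Tate-valued Frobenius of $B_J$.
\end{theorem}

This is the restriction to injections of Yuan's oplax monoidal action of the $Q$-construction of finite abelian groups on $\Einf$-rings. In particular $\varphi_i\varphi_j=\varphi_j\varphi_i$ on cohomology.

Suppose that $H^*B$ is bounded below. The second map of the theorem is then the Laurent expansion at $x_i=0$, which is injective. By naturality of the Tate-valued Frobenius, $\varphi_i$ is the ring homomorphism given, for $a\in H^*B$ and $j\in J$, by
\begin{equation}\label{eq:formulas}
	\varphi_i(a)=\sum_dF_d(a)\,\mu_d^{(i)},\qquad
	\varphi_i(x_j)=x_j-\frac{x_j^p}{x_i^{p-1}},\qquad
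	\varphi_i(e_j)=e_j\pm\frac{e_i\,x_j}{x_i}.
\end{equation}
Here $\mu^{(i)}_d$ is the monomial $\mu_d$ in the variables $x_i,e_i$. The first sum is finite, and the sign will play no role.

\subsection{Expansions at infinity}

Let $M$ be bounded below and let $i\in J$. Expanding the denominators in powers of $1/x_i$, we write each element of $M\otimes D_J$ as a series
\[
	\sum_{d\leq d_0}c_d\,\mu_d^{(i)},\qquad c_d\in M\otimes D_{J\smallsetminus\{i\}} .
\]
We call $d$ the \emph{$i$-weight} of the corresponding term. We denote by $\sigma_i$ the additive map that extracts the constant term $c_0$. This expansion is opposite to the one that defines $(B_J)^{tC_p}$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
	\item If $f\in D_J$ and $i\notin J$, then $\varphi_i(f)-f$ has only terms of negative $i$-weight.
	\item Let $j\neq i$. The $i$-weights of the terms of $\varphi_j(\mu_d^{(i)})$ are all positive if $d>0$, and all at most $d$ if $d<0$.
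\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:formulas}, the first claim holds for the generators $x_j,e_j$. It is stable under sums and products. It holds for the inverse of a linear form $\ell$ because $\varphi_i(\ell)=\ell\,(1-(\ell/x_i)^{p-1})$.

For the second claim, $q=\varphi_j(x_i)$ is a polynomial of degree $p$ in $x_i$. It is divisible by $x_i$ and its leading coefficient is invertible. The two terms of $\varphi_j(e_i)$ have $i$-weights $1$ and $2$. This settles the case $d>0$. For $m<0$, the terms of $q^m$ have weight at most $2pm$. Those of $\varphi_j(e_i)q^m$ have weight at most $2pm+2\leq 2m+1$.
\end{proof}

\subsection{Descent for perfect algebras}

\begin{definition}
An algebra $S$ is \emph{perfect} if $H^*S$ is bounded below, $F_d$ vanishes on $H^*S$ for all $d>0$, and $P^0$ is bijective on $H^*S$.
\end{definition}

If $S$ is perfect and $t\geq1$, then $S^{S^t}=S\otimes_{\Fp}\Fp^{S^t}$ is perfect. Indeed, $\varphi$ fixes the fundamental class of the sphere $S^t$.

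\begin{lemma}\label{lem:retractions}
Let $S$ be perfect. On the groups $H^*(S_J)$, the map $\sigma_i\varphi_i$ is bijective, and $\sigma_i\varphi_j=\varphi_j\sigma_i$ for $j\neq i$.
\end{lemma}

\begin{proof}
Let $a\in H^*S$ and $f\in D_J$, with $i\notin J$. Neither $\varphi_i(a)$ nor $\varphi_i(f)$ has a term of positive $i$-weight. By Lemma~\ref{lem:weights}(1) we get $\sigma_i\varphi_i(af)=P^0(a)f$, so $\sigma_i\varphi_i$ is bijective.

By Lemma~\ref{lem:weights}(2), the formula
\[
	\sum_d c_d\,\mu^{(i)}_d\longmapsto\sum_d\varphi_j(c_d)\,\varphi_j(\mu^{(i)}_d)
\]
converges and defines a ring homomorphism on series in $1/x_i$. It agrees with $\varphi_j$ on generators, hence on the whole localisation. By the same lemma, only $d=0$ contributes to the constant term of the right-hand side. That constant term is therefore $\varphi_j(c_0)$.
\end{proof}

The \emph{total complex} of an $n$-cube $(M_K)_{K\subset[n]}$ of graded abelian groups is
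\[
	M_\emptyset\longrightarrow\bigoplus_{|K|=1}M_K\longrightarrow\cdots\longrightarrow M_{[n]},
\]
placed in degrees $0,\dots,n$, with the usual signs.

\begin{proposition}[Frobenius descent]\label{prop:descent}
Let $S$ be perfect and let $m,n\geq1$. The total complex of the $n$-cube $K\mapsto H^*(S_{K\times[m]})$ is exact in degrees less than $n$.
\end{proposition}

\begin{proof}
The edge $d_i$ in direction $i$ is the composite of the $m$ maps $\varphi_{(i,l)}$. Let $s_i$ be the composite of the corresponding maps $\sigma_{(i,l)}$, in a fixed order. By Lemma~\ref{lem:retractions}, $s_id_i$ is bijective and $s_id_j=d_js_i$ for $j\neq i$.

We show by induction on $n$ that these two properties imply the claim for any cube. There is nothing to prove for $n=0$. The map $d_n$ is injective. So the total complex is quasi-isomorphic to that of the $(n-1)$-cube $\operatorname{coker}d_n$, shifted up by one. For $i<n$, the maps $d_i$ and $s_i$ commute with $d_n$, so they pass to the cokernel. There $s_id_i$ remains bijective, since it is bijective on the source and on the target of $d_n$. The induction hypothesis applies.
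\end{proof}

\section{The \'etale part and the nilpotent part}\label{sec:etale}

\standing{In this section, $A$ is an algebra whose cohomology $H=H^*A$ lies in finitely many degrees and on which $P^0$ is locally finite.}

\subsection{\'Etale algebras}

A space is \emph{$p$-finite} if it has finitely many components and finitely many non-zero homotopy groups, all of them finite $p$-groups. A \emph{$p$-profinite space} $X=\{X_\alpha\}$ is a pro-object in $p$-finite spaces. Equivalently, it is a functor $\Map(X,-)$ on $p$-finite spaces that preserves finite limits. We put
\[
	k^X=\varinjlim k^{X_\alpha},\qquad |X|=\holim X_\alpha .
\]
We call the algebras of the form $k^X$ \emph{\'etale}. We have $H^*(k^X)=k\otimes H^*(X;\Fp)$, so \'etale algebras are perfect.

\begin{theorem}[Mandell \cite{Mandell}, Lurie {\cite[\S2]{Lurie}}]\label{thm:mandell}
\leavevmode
\begin{enumerate}
	\item The functor $X\mapsto k^X$ is fully faithful on $p$-profinite spaces. In particular $\Map(k^X,k)\simeq|X|$.
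	\item It sends finite limits of $p$-finite spaces to colimits.
	\item For $n\geq0$ and any algebra $B$, the space $\Map(k^{K(\Fp,n)},B)$ is the fibre of a self-map of $\Omega^\infty\Sigma^nB$ that induces $1-P^0$ on homotopy groups.
\end{enumerate}
\end{theorem}

By (2), the functor $Z\mapsto\Map(k^Z,A)$ is a $p$-profinite space. We denote it by $X_A$.

\begin{definition}
The \emph{\'etale part} of $A$ is $A^{\et}=k^{X_A}$, with its tautological map $\iota\colon A^{\et}\to A$.
\end{definition}

By construction and by (1), the map $\Map(S,A^{\et})\to\Map(S,A)$ is an equivalence for every \'etale $S$.

\begin{lemma}\label{lem:etale}
The map $\iota$ identifies $H^*(A^{\et})$ with the span $E=k\otimes H^{P^0=1}\subset H$ of the fixed vectors.
\end{lemma}

\begin{proof}
For $n\geq0$ we have $H^n(X_A;\Fp)=\pi_0\Map(k^{K(\Fp,n)},A)$. The map $1-P^0$ is surjective on $H^{n-1}$. So Theorem~\ref{thm:mandell}(3) identifies this group with the fixed vectors in $H^n$. There are no non-zero fixed vectors in negative degrees.
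\end{proof}

\subsection{The nilpotent part}

\begin{definition}
For any algebra $B$, let $I_m(B)$ be the kernel of $H^*B\to H^*(B_{[m]})$. The \emph{nilpotent part} of $H^*B$ is the increasing union $I(B)=\bigcup_m I_m(B)$.
\end{definition}

Give $B_{[m]}$ the $k$-algebra structure that it receives from $B$. Then $I_m(B)$ is the kernel of the map induced by a morphism of algebras. It is therefore an ideal, stable under all the operations $F_d$.

Let $M$ be a quotient of $H$ by a graded subgroup that is stable under the $F_d$. Call $a\in M$ \emph{regular} if $F_d(a)=0$ for all $d>0$.

\begin{lemma}\label{lem:regular}
Let $a\in M$.
\begin{enumerate}
	\item If $a$ is regular, then every $F_d(a)$ is regular.
	\item If every $F_d(a)$ is regular, then $P^0F_d(a)=F_d(P^0a)$ for all $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\varphi_1\varphi_2=\varphi_2\varphi_1$ gives an equality of finite sums in $M\otimes D_{[2]}$:
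\[
	\sum_d\varphi_1(F_da)\,\varphi_1(\mu_d^{(2)})=\sum_d\varphi_2(F_da)\,\varphi_2(\mu_d^{(1)}).
\]
We compare $2$-weights, using Lemma~\ref{lem:weights}.

If $a$ is regular, the left-hand side has no term of positive weight. Suppose that some $F_\delta F_d(a)$ with $\delta>0$ is non-zero, and take $\delta$ maximal. The part of weight $\delta$ of the right-hand side is then $\sum_dF_\delta F_d(a)\,\mu_\delta^{(2)}\mu_d^{(1)}$, which is non-zero. This contradiction proves (1).

Under the hypothesis of (2), the part of weight zero is $\varphi_1(P^0a)$ on the left and $\sum_dP^0F_d(a)\,\mu_d^{(1)}$ on the right. This proves (2).
\end{proof}

\begin{proposition}\label{prop:decomposition}
We have $H=E\oplus I(A)$.
\end{proposition}

\begin{proof}
Write $I=I(A)$. The map $E\to\Phi_{[m]}E$ is injective by Lemma~\ref{lem:retractions}, and $\Phi_{[m]}E\to\Phi_{[m]}H$ is injective by exactness. Hence $E\cap I=0$.

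Suppose that $Q=H/(E\oplus I)$ is non-zero. Its elements of lowest degree are regular. Let $n$ be the highest degree in which $Q$ has a non-zero regular element. By Lemma~\ref{lem:regular}(1), the regular elements of degree $n$ are killed by $F_d$ for $d\neq0$, and they are preserved by $P^0$. By \eqref{eq:fitting}, $P^0$ is locally nilpotent on $Q$. So $Q$ contains a non-zero element killed by all the $F_d$.

Lift this element to $a\in H/I$. Then $F_d(a)\in E$ for all $d$. Since $P^0$ is bijective on $E$, we may subtract an element of $E$ from $a$ and assume $P^0a=0$. The elements of $E$ are regular, so Lemma~\ref{lem:regular}(2) gives $P^0F_d(a)=0$. Hence $F_d(a)=0$ in $H/I$ for all $d$.

Let $\tilde a\in H$ lift $a$. Only finitely many $F_d(\tilde a)$ are non-zero, so they all lie in some $I_m(A)$. By \eqref{eq:formulas}, $\tilde a\in I_{m+1}(A)$. Thus $a=0$, a contradiction.
\end{proof}

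\section{The splitting theorem}\label{sec:splitting}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:splitting}
Let $A$ be an algebra with bounded cohomology on which $P^0$ is locally finite. For every perfect algebra $S$, the map
\[
	\iota^*\colon\Map(A,S)\longrightarrow\Map(A^{\et},S)
\]
is an equivalence. In particular, $\iota$ has a retraction $\rho\colon A\to A^{\et}$, unique up to contractible choice and natural in $A$, and $\Map(A,k)\simeq|X_A|$.
\end{theorem}

In view of Proposition~\ref{prop:decomposition}, it follows from a statement in which boundedness plays no role.

\begin{theorem}[Nil-invariance]\label{thm:nil}
Let $R\to A$ be a morphism of algebras such that $H^*R\to H^*A/I(A)$ is bijective. For every perfect algebra $S$ and every morphism $R\to S$, the space $\Map_R(A,S)$ of morphisms of $R$-algebras is contractible.
\end{theorem}

\begin{proof}[Outline of the proof]
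By obstruction theory, it is enough to show that the Quillen cohomology of $H^*A$ with coefficients in shifts of $H^*S$ vanishes. Apply the Frobenius cube to a cocycle. On its source, the map to the punctured cube is null, because the nilpotent part dies. On its target, that map loses no information in low degrees, by descent. So the cocycle is null.
\end{proof}

\standing{Until the proof of Theorem~\ref{thm:nil} is complete, $R\to A$ and $R\to S$ are as in that theorem, $E=H^*R$ and $H=H^*A$.}

\subsection{Unstable algebras}

The free $R$-algebra monad $V\mapsto R\otimes_k\operatorname{Sym}(V)$ induces a monad on the homotopy category of $k$-complexes, that is, on graded vector spaces. We call its algebras \emph{unstable algebras}. They form a graded variety of algebras, with initial object $E$. The cohomology of an $R$-algebra $B$ is an unstable algebra, and
\[
	\pi_0\Map_R(F,B)=\Hom(H^*F,H^*B)
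\]
when $F$ is free. The free unstable algebras are exactly these $H^*F$.

A \emph{module} $N$ over an unstable algebra $U$ is an abelian group object $U\oplus N$ in the category of unstable algebras over $U$. For $U'$ over $U$, the Quillen cohomology $\mathrm D^s(U';N)$ is the group of maps from $U'$ to the Eilenberg--MacLane object $K(N,s)$, in the homotopy category of simplicial unstable algebras over $U$~\cite{Quillen}. For $t\geq1$, the morphism $H^*(S^{S^t})\to H^*S$ defines a module over $H^*S$. We denote it, and all its pullbacks, by $N_t$.

\begin{theorem}[Bousfield \cite{Bousfield}; see also \cite{JN}]\label{thm:obstruction}
Suppose that there is exactly one morphism of unstable algebras $H\to H^*S$, and that $\mathrm D^s(H;N_t)=0$ for all $s\geq0$ and $t\geq1$. Then $\Map_R(A,S)$ is contractible.
\end{theorem}

Indeed, the standard free resolution of $A$ presents this space as the totalisation of a cosimplicial space whose terms are infinite loop spaces. For that cosimplicial space, $\pi^0\pi_0=\Hom(H,H^*S)$ and $\pi^s\pi_t=\mathrm D^s(H;N_t)$.

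\subsection{The Frobenius cube of an unstable algebra}

If $B$ is an $R$-algebra, we make $B_J$ an $R$-algebra through $R\to B\to B_J$. Theorem~\ref{thm:yuan} then provides a diagram of $R$-algebras $J\mapsto B_J$, natural in $B$.

\begin{lemma}\label{lem:lift}
The functors $\Phi_J$ lift to endofunctors of the category of unstable algebras, functorially in $J$. We have $\Phi_\emptyset=\mathrm{id}$, and $\Phi_J(H^*B)\cong H^*(B_J)$ naturally in $J$ and in the $R$-algebra $B$.
\end{lemma}

\begin{proof}
The category of free unstable algebras is the homotopy category of free $R$-algebras. On it we define the lift by $H^*F\mapsto H^*(F_J)$.

Every unstable algebra is functorially a reflexive coequaliser of free ones, and we extend the definition by taking coequalisers. Reflexive coequalisers are computed on the underlying graded groups, on which $\Phi_J$ is exact. So the extension has the correct underlying group.

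The identification of groups $\Phi_J(H^*B)\cong H^*(B_J)$ respects the operations and the maps $\varphi_i$. Indeed, both sides are quotients of $H^*(F_J)$, for any free $F\to B$ that is surjective on cohomology.
\end{proof}

The quotients $H/I_m(A)$, and their colimit $H/I(A)\cong E$, are unstable algebras. So $H$ is an unstable algebra over $E$. The category of unstable algebras over $E$ is pointed, with zero object $E$. Each of its objects splits additively as $U=E\oplus\overline U$. Put
\[
	\Psi_JU=\Phi_JU\times_{\Phi_JE}E=E\oplus\Phi_J\overline U .
\]
These are endofunctors of that pointed category, functorial in $J$, with $\Psi_\emptyset=\mathrm{id}$. They are exact in $\overline U$. Hence they preserve products and modules, as well as weak equivalences of simplicial objects.

\subsection{Vanishing of the obstruction groups}

\begin{proposition}\label{prop:vanishing}
Let $U$ be an unstable algebra over $E$ such that $\overline U\to\Phi_{[m]}\overline U$ is zero for some $m\geq1$. Then $\mathrm D^s(U;N_t)=0$ for all $s\geq0$ and $t\geq1$.
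\end{proposition}

\begin{proof}
View $N=N_t$ as a module over $E$, and choose $n>s$. For a simplicial unstable algebra $W$ over $E$, put
\[
	\mathrm L W=\holim_{\emptyset\neq K\subset[n]}\Psi_{K\times[m]}W .
\]
The functor $\mathrm L$ preserves weak equivalences, and there is a natural map $\eta_W\colon W\to\mathrm LW$.

\emph{The map $\eta_U$ is null.} For non-empty $K$, the morphism $U\to\Psi_{K\times[m]}U$ factors through $\Psi_{\{i\}\times[m]}U$ for any $i\in K$. So it is the zero morphism. The cone that defines $\eta_U$ is therefore the zero cone.

\emph{The homotopy fibre of $\eta_{K(N,s)}$ is trivial.} We have $\Psi_JK(N,s)=K(\Phi_JN,s)$. So this fibre is the total homotopy fibre of a cube of Eilenberg--MacLane objects. Homotopy limits are computed on the underlying simplicial graded sets. Hence the $j$-th homotopy group of the augmentation ideal of the fibre is the cohomology, in degree $s-j$, of the total complex of the cube $K\mapsto\Phi_{K\times[m]}N$.

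The maps $S\to S^{S^t}\to S$ make this cube a direct summand of the cube
\[
	K\longmapsto H^*\bigl((S^{S^t})_{K\times[m]}\bigr).
\]
The algebra $S^{S^t}$ is perfect and $s-j<n$. So these groups vanish by Proposition~\ref{prop:descent}.

Now let $c\colon U\to K(N,s)$ be a map in the homotopy category. The composite
\[
	\eta_{K(N,s)}\circ c=\mathrm L(c)\circ\eta_U
\]
is null. So $c$ lifts to the homotopy fibre of $\eta_{K(N,s)}$, and is null.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We check the two hypotheses of Theorem~\ref{thm:obstruction}.

The map $H^*S\to\Phi_{[m]}H^*S$ is injective, by Lemma~\ref{lem:retractions}. By naturality, every morphism of unstable algebras $H\to H^*S$ kills $I(A)$. It thus factors through the initial object $H/I(A)\cong E$. So there is exactly one such morphism.

The subgroup $H_m=E\oplus I_m(A)$ is an unstable subalgebra of $H$, being the preimage of the image of $E$ under $H\to\Phi_{[m]}H$. It satisfies the hypothesis of Proposition~\ref{prop:vanishing}, because $\Phi_{[m]}$ is exact. So the derived mapping spaces from $H_m$ to $K(N_t,s)$ are all contractible. The algebra $H$ is the increasing union of the $H_m$, hence their homotopy colimit. Therefore $\mathrm D^s(H;N_t)=0$ for all $s\geq0$ and $t\geq1$.
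\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
By Lemma~\ref{lem:etale} and Proposition~\ref{prop:decomposition}, Theorem~\ref{thm:nil} applies to $\iota\colon A^{\et}\to A$. It says that every fibre of $\iota^*$ is contractible.

Taking $S=A^{\et}$ gives $\rho$ and its uniqueness. The map $\rho^*$ is then inverse to $\iota^*$ for every \'etale $S$. So $\rho$ is the unit of an adjunction, and is natural. Taking $S=k$ and using Theorem~\ref{thm:mandell}(1) gives the last statement.
\end{proof}

\section{Homotopy theory of finite coalgebras}

\subsection{The structure theorem}

Linear duality is an anti-equivalence between finite coalgebras and finite algebras. The Frobenius $\mathfrak F$ of $H_*(C)$ is determined by $\langle P^0u,v\rangle=\langle u,\mathfrak Fv\rangle^p$. If $X$ is a $p$-profinite space with finite cohomology, its \emph{coalgebra of chains} is the dual of $k^X$. For a finite coalgebra $C$, we put $X_C=X_{C^\vee}$ and let $C^{\et}$ be its coalgebra of chains.

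\begin{theorem}\label{thm:coalgebras}
Let $C$ be a finite coalgebra. There are natural morphisms $C^{\et}\to C\to C^{\et}$ whose composite is the identity. The first one identifies $H_*(C^{\et})$ with the span of the Frobenius-fixed vectors of $H_*(C)$. For every space $Y$, it induces equivalences
\[
	\Map(Y,|X_C|)\simeq\Map(k[Y],C^{\et})\simeq\Map(k[Y],C).
\]
\end{theorem}

\begin{proof}
The two morphisms are the duals of $\rho$ and $\iota$ in Theorem~\ref{thm:splitting}. They commute with $\mathfrak F$. By Lemma~\ref{lem:etale} and \eqref{eq:fitting}, $\mathfrak F$ is bijective on $H_*(C^{\et})$ and nilpotent on its complement. This gives the description of the homology. The last statement is Theorem~\ref{thm:splitting} when $Y$ is a point. It follows in general because $k[-]$ preserves colimits.
\end{proof}

\begin{corollary}\label{cor:ind}
A filtered colimit $C$ of finite coalgebras has a solvable retract whose homology is the span of the Frobenius-fixed vectors of $H_*(C)$.
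\end{corollary}

\begin{proof}
Take the colimit of the natural retractions of Theorem~\ref{thm:coalgebras}.
\end{proof}

\subsection{Points}

\begin{theorem}\label{thm:consequences}
Let $C$ be a finite coalgebra, and let $W_*\subset H_*(C)$ be the $\Fp$-vector space of Frobenius-fixed vectors.
\begin{enumerate}
	\item \textup{(Nullstellensatz.)} The components of $\Pt(C)$ correspond to the maximal ideals of $H^0(C^\vee)$. In particular, $C$ has a point if $C\neq0$.
	\item If $W_*=\Fp$, then $\Pt(C)$ is contractible.
	\item If $W_0=\Fp$ and $W_1=0$, then $k[\Pt(C)]\simeq C^{\et}$. Hence $H_*(\Pt(C);\Fp)\cong W_*$.
	\item \textup{(Sullivan conjecture.)} The map $\Pt(C)\to\Map(k[BC_p],C)$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=X_C=\{X_\alpha\}$, so that $\Pt(C)\simeq|X|$.

(1) All the homotopy groups involved are finite, so $\pi_0|X|=\varprojlim\pi_0X_\alpha$. This is the set of maximal ideals of $H^0(X;\Fp)$, and hence of $E^0=k\otimes H^0(X;\Fp)$. We have $H^0(C^\vee)=E^0\oplus I^0$, where $I=I(C^\vee)$ is an ideal. An idempotent of $H^0(C^\vee)$ comes from a morphism $k\times k\to C^\vee$, so it is fixed by $P^0$ and lies in $E^0$. Thus $I^0$ is an ideal of an Artinian ring containing no non-zero idempotent. It is nilpotent, and the claim follows.

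(2) In this case $C^{\et}\simeq k$.

(3) Bachmann and Burklund prove that $k[\Pt(D)]\to D$ is an equivalence when $D$ is connective and solvable, with $H_0(D)=k$ and $H_1(D)=0$. This combines their full faithfulness and characterisation theorems~\cite{BB}. We apply it to $D=C^{\et}$, which has the same points as $C$.

(4) By a theorem of Morel~\cite{Morel}, the cohomology of the $p$-profinite mapping space $X^{BC_p}$ is $T(H^*(X;\Fp))$, where $T$ is Lannes' functor. For a bounded unstable module $M$, the natural map $TM\to M$ is an isomorphism~\cite{Schwartz}. Hence $X\to X^{BC_p}$ is an equivalence, and so is $|X|\to\Map(BC_p,|X|)$.
\end{proof}

Here is an application outside topology.

\begin{corollary}
Let $Z$ be a proper scheme over $k$, and let $X$ be the $p$-profinite completion of its \'etale homotopy type. The space of $\Einf$-augmentations of $\mathrm R\Gamma(Z,\mathcal O_Z)$ is $|X|$.
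\end{corollary}

\begin{proof}
The algebra $A=\mathrm R\Gamma(Z,\mathcal O_Z)$ is finite. It is a limit of discrete rings, so $P^0$ acts on its cohomology as the usual Frobenius. By the Artin--Schreier sequence, the morphism $k^X=k\otimes\mathrm R\Gamma(Z_{\et},\Fp)\to A$ identifies $H^*(k^X)$ with the span of the fixed vectors. Thus $k^X\simeq A^{\et}$, and Theorem~\ref{thm:splitting} applies.
\end{proof}

\subsection{Counter-examples}

Neither hypothesis of Theorem~\ref{thm:splitting} can be dropped.

The algebra $k^{tC_p}$ is one-dimensional in each degree, so $P^0$ is locally finite on it. Its $p$-profinite space $X_A$ is non-empty. Yet it has no augmentation, because the class $x$ of degree $2$ is invertible.

The discrete algebra $k[t]$ is bounded, and its only vectors fixed by $P^0$ are the elements of $\Fp$. Yet it has infinitely many augmentations.

\end{document}
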